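\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\title{Instance-optimal Algorithms for Geometric Selection Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Pay}{\textsc{Pay}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
In the order-oblivious setting of Afshani, Barbay and Chan (2017), an algorithm is instance-optimal if, on every point set, it is within a constant factor of any algorithm tailored to that set but not to its order. Such algorithms have been found one problem at a time. We show that they exist for a whole class of problems: those that can be solved by repeatedly asking for the best admissible tuple of input points and reporting the points obtained.

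In the comparison model, one algorithm makes an instance-optimal number of comparisons for every such problem with ordered output, in every dimension. Against algebraic decision trees of any fixed degree and arity, we give two black-box reductions that also control the running time. The first turns dynamic data structures for selecting a point into instance-optimal algorithms. The second turns any $O(n\log n)$-time algorithm for optimizing a semialgebraic function over pairs of points into an instance-optimal one. Applications include the first $\ell$ convex layers in the plane, the diameter in three dimensions and, for small outputs, convex hulls and nearest-neighbour decision boundaries in every dimension.

All the bounds hold against randomized algorithms that are allowed to err. We also show that instance optimality can fail when the selected points need not be reported.
\end{abstract}

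\section{Introduction}

An output-sensitive algorithm adapts to one parameter of its input. Afshani, Barbay and Chan~\cite{ABC} showed that some algorithms adapt at once to all parameters that do not depend on the input order. They obtained such \emph{instance-optimal} algorithms for maxima and convex hulls in two and three dimensions, and for several reporting problems. Cardinal, Dallant and Iacono~\cite{CDI} added bichromatic rectangular visibility, where the relation between two points depends on all the others. This took a new notion of safe box and a dedicated data structure.

In each of these results one defines an entropy for the problem at hand, proves that it is a lower bound, and designs an algorithm to match it. This leaves open which property of a problem makes instance optimality possible. We give a general sufficient condition, under which both the algorithm and the lower bound come for free.

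\medskip\noindent
\textbf{The studied problems}\quad
Gift wrapping touches its input only by asking for the point that minimizes an angle, and every point it obtains belongs to its output. We call an algorithm of this kind a \emph{faithful selection program}. Its queries may also ask for the best admissible $k$-tuple of points. Let $h$ be the number of points obtained, and let $\OPT(S)$ be the cost of the best algorithm tailored to the point set $S$. We prove the following.
\begin{itemize}
\item Every faithful program with comparison queries on $k$-tuples can be executed with $O(k\,\OPT(S)+k^2h\log n)$ comparisons (Theorem~\ref{thm:comp}). The term $h\log n$ is $O(\OPT(S))$ whenever the output is ordered. It is also $O(\OPT(S))$ for the problem of~\cite{CDI}, in any dimension.
\item Every faithful program with $q$ semialgebraic queries on single points can be executed in time $O(\OPT(S)+q(t(n)+\log n))$, given a data structure with query time $t(n)$ and logarithmic update time (Theorem~\ref{thm:unary}).
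\item If the pair minimizing a semialgebraic function can be found in time $T(n)$, then it can be found in time $O(\OPT(S)+T(O(\OPT(S)/\log n)))$ (Theorem~\ref{thm:pairs}). So $T(n)=O(n\log n)$ gives instance optimality.
\end{itemize}
In the last two results, $\OPT$ refers to algebraic decision trees of any fixed degree and arity. No entropy has to be defined: while it runs, the algorithm collects a proof that its work was necessary.

The results have limits. The first bounds comparisons, and its running time is only polynomial, so it does not replace the running time bound of~\cite{CDI}. The other two use an algorithm that depends on the degree and arity of the competing trees. Inputs are assumed non-degenerate throughout.

\medskip\noindent
\textbf{Related works}\quad
The lower bounds of~\cite{ABC} hold for comparisons or multilinear tests, against algorithms that never err. That paper asks for an extension to tests of fixed degree, and lists the planar diameter and red-blue closest pair among the problems it cannot handle. These two problems are special cases of Theorem~\ref{thm:pairs}. The question of~\cite{CDI} on Euclidean nearest-neighbour decision boundaries is answered here for small outputs only, but in every dimension. Recent work treats specific problems, giving simpler proofs~\cite{HRR1} or also adapting to the input order~\cite{EGIT,HRR2}.

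We borrow several ideas. Pushing points down a partition tree to answer a competitor's tests is the adversary of~\cite{ABC}; we use a randomized version together with linearization~\cite{YY}. Moving several points at once, and shielding a point with its neighbours, come from~\cite{CDI}. Our witnesses are analogues of the witness sets of computing under uncertainty~\cite{BHKR}, and we pay for them by the primal-dual rule for vertex cover~\cite{BE}. Building a structure only where queries need it is deferred data structuring~\cite{KMR}, with refined one-dimensional bounds in~\cite{SW}. Expanding the most promising cell is best-first search~\cite{HS}. What is new is that this combination is instance-optimal for every faithful program.

\medskip\noindent
\textbf{Paper organization}\quad
Section~\ref{sec:model} defines the models and selection programs. Section~\ref{sec:lower} proves a lower bound valid for every problem. Section~\ref{sec:upper} gives the algorithms and their applications. Section~\ref{sec:limits} shows that faithfulness, the term $h\log n$ and the factor $k$ cannot be dropped.

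\section{Order-oblivious instance optimality and selection programs}\label{sec:model}

An input is a sequence of $n$ colored points in $\R^d$. It is \emph{valid} (non-degenerate) if a fixed nonzero polynomial in its coordinates does not vanish. The polynomial may depend on $n$ and on the colors, and validity does not depend on the order. A \emph{problem} assigns an output to each valid input. The output refers to points by their indices, and reordering the input only renames them. We use two models.
\begin{itemize}
\item In the \emph{comparison model}, a test compares the same coordinate of two points. Valid inputs have distinct coordinates on each axis. There are at most $\log n$ colors.
\item In the \emph{algebraic model}, a test returns the sign of an arbitrary real polynomial in at most $b$ points, of degree at most $\Delta$ in each. In a valid input, no nonzero polynomial of degree at most $\Delta$ vanishes on $\binom{d+\Delta}{d}$ of the points. There are $O(1)$ colors.
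\end{itemize}
The numbers $d,b,\Delta$ are constants, with $b=2$ in the comparison model. The multilinear tests of~\cite{ABC} are the case $\Delta=1$. Logarithms are binary and $n$ is assumed large.

\begin{definition}
A \emph{competitor} is a randomized decision tree that knows the colors and errs with probability at most $1/3$ on each valid input. Let $\OPT(S)$ be $n$ plus the infimum, over all competitors, of the expected number of tests made on $S$ in uniformly random order. An algorithm is \emph{instance-optimal} if its cost is $O(\OPT(S))$ for every valid $S$ in every order.
\end{definition}

The term $n$ accounts for reading the input. Apart from it, allowing errors and averaging over orders can only make $\OPT$ smaller than in~\cite{ABC,CDI}. Our own algorithms are deterministic. They run on a real RAM that finds roots of constant-degree polynomials in constant time.

\begin{definition}
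A \emph{query of arity $k$} specifies which $k$-tuples of distinct points are admissible, and an order on them. Its \emph{answer} is the best admissible tuple of the input, or ``none''. A \emph{selection program} is a deterministic algorithm that sees the input only through the answers to its queries. Its \emph{kernel} is the set of points occurring in these answers, and $h$ denotes the size of the kernel. The program is \emph{faithful} for a problem if it solves the problem and the output determines the indices of the kernel.
\end{definition}

In a \emph{comparison program}, the program sees only the indices, colors and coordinate orders of the points returned so far. Admissibility may be any function of the colors and coordinate orders of the tuple together with those points. Tuples are ordered lexicographically: by a chosen coordinate of the first point, then by a chosen coordinate of the second, and so on, each increasing or decreasing.

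In a \emph{semialgebraic program}, queries have arity one and belong to $O(1)$ types. A query has a parameter $\lambda\in\R^{O(1)}$. Among the points of specified colors in an open set $A_\lambda$, it asks for the one minimizing a continuous \emph{score} $f_\lambda$. Both $A_\lambda$ and $f_\lambda$ are semialgebraic of constant complexity, jointly in $\lambda$ and the point. The program may delete earlier answers from the input. It may also read one input point, the \emph{seed}, at the start. On valid inputs we require each answer to be unique and not a local minimum of the score. In our applications this is ordinary general position.

\section{A lower bound for every problem}\label{sec:lower}

\paragraph*{Partition trees}
Let $\varphi:\R^d\to\R^D$ be the identity in the comparison model, and the list of all monomials of degrees $1,\dots,\Delta$ in the algebraic model. Each test is then the sign of a function that is affine in each lifted point separately. A hyperplane of $\R^D$ is \emph{relevant} if it can arise by fixing all arguments of a test but one. In the comparison model, relevant hyperplanes are axis-parallel. A hyperplane \emph{crosses} a polytope if it has vertices strictly on both sides.

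\begin{definition}
Fix a constant $0<\delta\le 1/2$. A \emph{partition tree} of $S$ has one root for each color class. Each node $v$ holds a set $S_v$ of $|v|$ points. It is \emph{large} if $|v|>n^{1-\delta}$, and is a leaf otherwise. For constants $V$ and $F$, every large node $v$ satisfies the following.
\begin{enumerate}
\item It has at most $F$ children. They partition $S_v$ and have at most $|v|/2$ points each.
\item It has a bounded open convex polytope $C_v\supset\varphi(S_v)$ with at most $V$ vertices.
\item The large children whose polytopes are crossed by any one relevant hyperplane hold at most $\beta|v|$ points, where $\beta=1/(4b(V+1)^{b-1})$.
\end{enumerate}
The \emph{region} $\reg(v)$ is the open set of all $y\in\R^d$ such that $\varphi(y)$ lies in the polytopes of $v$ and of all its ancestors.
\end{definition}

We use Matou\v{s}ek's partition theorem~\cite{Mat}. For $r\le\sqrt m$, any $m$ points of $\R^D$ can be divided in $O(m\log r)$ time into classes of size $\Theta(m/r)$, each lying in a relatively open, possibly unbounded simplex, so that every hyperplane meets without containing only $O(r^{1-1/D})$ of the simplices.

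\begin{lemma}\label{lem:tree}
Partition trees exist, and the children of a large node $v$ can be computed in $O(|v|)$ time. A partition tree has depth $O(\log n)$ and $O(n^\delta\log n)$ nodes. Let $U$ be a set of large nodes closed under taking ancestors, and let $n'$ be the number of points in leaves that are roots or children of nodes of $U$. Then
\[ n'\log n=O\Big(n+\sum_{v\in U}|v|\Big). \]
\end{lemma}
\begin{proof}
Each root gets an open bounding box of $\varphi(S)$.

In the comparison model, let $V=2^d$ and $g=\lceil1/\beta\rceil$. Use linear-time selection to cut $S_v$ into $g$ open slabs along the first axis, at $g-1$ points of evenly spaced ranks. Cut each slab in the same way along the second axis, and so on. The children are the $g^d$ resulting boxes, and the cutting points as one-point leaves. An axis-parallel hyperplane crosses only one slab in each cut along its axis, which gives property~3.

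In the algebraic model, apply the partition theorem to $\varphi(S_v)$ with a large constant $r$. By validity, the simplices are full-dimensional. Intersecting them with the bounding box gives polytopes whose number of vertices is bounded in terms of $D$ alone. The crossed ones hold $O(|v|r^{-1/D})\le\beta|v|$ points.

The depth bound follows from property~1, and each level has at most $n^\delta$ large nodes. A point in a leaf of depth $t$ is counted $t$ times in $\sum_{v\in U}|v|$. There are $O(n^{\delta/2}\log n)$ nodes of depth less than $\delta\log n/(2\log F)$, so the leaves among them hold only $O(n^{1-\delta/2}\log n)$ points. This gives the last claim.
\end{proof}

\paragraph*{Lower bound}
Fix a problem, a valid set $S$, and any partition tree of $S$.

\begin{definition}
A \emph{witness} is a list $W=(v_1,\dots,v_j)$ of large nodes, any two of which are equal or hold disjoint sets, for which there are positions $y_i\in\reg(v_i)$ with the following property. If distinct points $p_i\in S_{v_i}$ are chosen uniformly at random and each $p_i$ is moved to $y_i$, then with probability at least $5/6$ the new input is valid and has a different output.

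Let $\mu_W(v)$ be the number of occurrences of $v$ in $W$. A \emph{packing} gives weights $w(W)\ge0$ to witnesses so that $\sum_W w(W)\mu_W(v)\le|v|$ for every node $v$.
\end{definition}

\begin{theorem}\label{thm:lower}
Every packing has total weight at most $48b\cdot\OPT(S)$.
\end{theorem}
\begin{proof}
Run a competitor on $S$ in random order, and let $T$ be its expected number of tests. Alongside the run we gradually disclose where the points are. Each index either sits at a large node containing its point, or is \emph{exposed}, meaning that its point is known. It starts at the root of its color, and is exposed if that root is a leaf. To \emph{push} an index is to move it to the child containing its point, and to expose it if that child is a leaf. Let $m(v)$ count the indices pushed from $v$. The polytope of an index is that of its node, or its single lifted point if it is exposed.

Before each test, we repeat the following step until the sign of the test is constant on the product of the polytopes of its arguments. If some argument sits at a node $v$ with $m(v)>|v|/4$, push it. Otherwise push all the unexposed arguments, and call this a \emph{free round}.

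\smallskip\noindent\emph{A free round ends the loop with probability at least $1/2$.}
Let $f$ be the function tested, and consider the polytopes after the round. Suppose $f\ge0$ at all tuples of vertices. Each value of $f$ on the product is a combination of these values with strictly positive coefficients, so its sign is constant. The same holds if $f\le0$ at all tuples of vertices. Hence, if the loop continues, $f$ takes both signs at tuples of vertices.

Call the vertices of a polytope and their barycenter its \emph{marks}. We claim that for some $i$, and some choice of marks for the other arguments, the resulting hyperplane crosses the $i$-th polytope. If not, take a tuple of vertices where $f>0$ and replace its entries by the barycenters one at a time. The value stays positive at each step. Starting from a tuple where $f<0$ shows that the final value is also negative, a contradiction.

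It remains to bound the probability of such a crossing. The history is determined by the competitor's random bits and the disclosed information. Given these, the order is uniform among the orders consistent with the disclosure. Suppose argument $i$ sits at $v$. Condition also on the other pushes of the round, and on the points of all indices pushed from $v$. Any permutation of the remaining points of $S_v$ preserves the disclosure, so argument $i$ is uniform among them. There are at least $3|v|/4-b\ge|v|/2$ of them. The other arguments determine at most $(V+1)^{b-1}$ relevant hyperplanes, so the new polytope of argument $i$ is crossed with probability at most $2\beta(V+1)^{b-1}$. The sum over $i$ is at most $1/2$, as claimed.

\smallskip
Thus the expected number of pushes in free rounds is at most $2bT$. At each node, either all pushes are free or more than $|v|/4$ of its at most $|v|$ pushes are. So at the end of the run,
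\begin{equation}\label{eq:pushes}
\sum_v \E\,m(v)\le 8bT.
\end{equation}

Now take a witness $(v_1,\dots,v_j)$ and choose its points $p_i$ independently of the run. Let $Z$ be the event that no $p_i$ is pushed from $v_i$. On $Z$, each $p_i$ always sits at $v_i$ or at an ancestor, whose polytope contains $\varphi(y_i)$. Therefore every test has the same result on the modified input, and the competitor gives the same output on both inputs. If the modified input is valid and has a different correct output, the competitor errs on one of the two. Hence $\Pr[Z]\le1/6+2/3$. Each $p_i$ is uniform in $S_{v_i}$, so the union bound gives
\[ \sum_{i=1}^j\frac{\E\,m(v_i)}{|v_i|}\ge\frac16 . \]
Multiply by $w(W)$ and sum over the witnesses. The packing constraints and~\eqref{eq:pushes} give $\frac16\sum_W w(W)\le 8bT$.
\end{proof}

The next lemma will absorb the term $h\log n$ in our upper bounds. Say that two points \emph{see} each other if the axis-parallel box they span contains no other input point. As in~\cite{CDI}, a point \emph{participates} if it sees a point of another color.

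\begin{lemma}\label{lem:h}
We have $h\log n=O(\OPT(S))$ in each of the following cases:
\begin{enumerate}
\item the output lists $h$ points in an order that depends only on the set $S$;
\item the problem is to report the participating points, and there are $h$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose color $c$ has $n_c$ points, of which $h_c$ are listed. Given the sequence of colors, the list is uniform among $M=\prod_c n_c!/(n_c-h_c)!\ge\prod_c(n_c/e)^{h_c}$ possibilities. A competitor with $T$ expected tests is correct within $6T$ tests with probability at least $1/2$. Fixing the sequence of colors and the random bits suitably gives $3^{6T}\ge M/2$. Colors with $n_c\le\sqrt n$ contribute $O(n)$ to $h\log n$, and for the others $\log(n_c/e)=\Omega(\log n)$.

(2) Let $U$ be the set of large nodes containing a participating point. Take $v\in U$ and such a point $p\in S_v$. Put $2^d$ generic positions of $\reg(v)$ very close to $p$, one in each orthant around it. If points of $S_v$ other than $p$ are moved there, then $p$ sees only its own color. So $2^d$ copies of $v$ form a witness. Give it weight $|v|/2^d$. Theorem~\ref{thm:lower} gives $\sum_{v\in U}|v|=O(\OPT(S))$, and Lemma~\ref{lem:tree} finishes the proof.
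\end{proof}

\section{Instance-optimal algorithms}\label{sec:upper}

\subsection{The main algorithm}

We build a partition tree lazily, starting from its roots. To \emph{split} a large node is to create its children. A large node that has been created but not split is a \emph{cell}. The points of the leaves created so far are \emph{pinned}. Let $X$ be the total size of the split nodes. By Lemma~\ref{lem:tree}, all splits take $O(X)$ time, and we can spend $O(\log n)$ time on each pinned point within $O(n+X)$ in total.

Each cell $v$ has a credit, initially $|v|$. The procedure $\Pay(v_1,\dots,v_j)$ subtracts the same amount $w$ from the credit of $v_i$ for each $i$, with repetitions. It takes $w$ as large as possible without making a credit negative, and then splits the cells whose credit is zero.

A \emph{candidate} for a query is a tuple of cells and distinct pinned points that has an admissible \emph{placement}. A placement replaces each occurrence of a cell by a position in its region, with the color of the cell. The candidate is \emph{improving} if it contains a cell and has a nonempty open set of admissible placements that are better than every admissible tuple of $S$.

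\begin{algorithm}[H]
\DontPrintSemicolon
\While{there is a candidate}{
  Let $c$ be a most promising candidate.\;
  \lIf{$c$ contains no cell}{\Return $c$}
  Call \Pay{} on the cells of $c$.\;
}
\Return ``none''\;
\caption{Answering a query}\label{alg:main}
\end{algorithm}

\medskip
The tree and the credits persist from one query to the next. The following subsections define ``most promising'' so that \Pay{} is called only on improving candidates. That alone bounds the cost.

\begin{lemma}\label{lem:pay}
Suppose a faithful program has queries of arity at most $k\le\log n$, and \Pay{} is called only on the cells of improving candidates. Then $X=O(k\,\OPT(S)+k^2h\log n)$.
\end{lemma}
\begin{proof}
Complete the lazy tree to a partition tree. Call the kernel points and the seed \emph{protected}. A large node $v$ is \emph{rich} if it contains more than $|v|/(6k)$ protected points. Each point lies in $O(\log n)$ nodes, so the rich nodes have total size $O(k(h+1)\log n)$.

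We claim that the cells of an improving candidate form a witness if none of them is rich. Choose one of its improving placements so that the modified input is valid for every choice of moved points. This is possible because the placements form an open set, and each of the finitely many choices excludes only the zeros of a nonzero polynomial.

With probability at least $5/6$, no moved point is protected. In that case run the program on the modified input $S'$, in the same order as on $S$. Some answer changes, at the current query or earlier. Consider the first query at which this happens. Its old answer, if there is one, is unmoved and still admissible, so the new answer is better than every admissible tuple of $S$. The new answer therefore contains a moved point. This point belongs to the kernel of $S'$ but not to that of $S$. By faithfulness the outputs differ, which proves the claim.

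Give each call of \Pay{} its amount $w$ as weight. Credits never become negative, so the calls without a rich cell form a packing. By Theorem~\ref{thm:lower}, their total weight is $O(\OPT(S))$. The other calls have total weight at most the total size of the rich nodes. A split node has spent its whole credit, and a call spends at most $kw$. Thus $X$ is at most $k$ times the total weight. Finally, $k^2\log n=O(n)$.
\end{proof}

\subsection{Comparison programs}

\begin{theorem}\label{thm:comp}
A problem with a faithful comparison program of arity at most $k\le\log n$ can be solved with $O(k\,\OPT(S)+k^2h\log n)$ comparisons. For fixed $k$, the running time is polynomial if the program and its admissibility tests run in polynomial time.
\end{theorem}
\begin{proof}
Take $\delta=1/2$, and keep the pinned points sorted along each axis. Together with the splits, this takes $O(n+X)$ comparisons. We treat the sides of the bounding box as two sentinel values on each axis. Every side of a cell is then a sentinel or a coordinate of a pinned point. All earlier answers are pinned as well.

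We consider only placements in which the new coordinates differ from one another and from those of the pinned points. Admissibility depends only on their order relative to the pinned points. So the admissible placements of a candidate form an open set, which we can enumerate by order type without further comparisons.

After reversing directions where needed, the query orders tuples by a vector $(z_1,\dots,z_k)$, where $z_i$ is a coordinate of the $i$-th point. Define the \emph{key} of a candidate as follows. If it has no cell, the key is its vector. If its first cell is in position $j$, the key is $(z_1,\dots,z_{j-1},a^+)$. Here $a$ is the infimum of $z_j$ over the admissible placements, and $a^+$ is a symbol larger than $a$ and smaller than every real above $a$. The value $a$ is a sentinel or a coordinate of a pinned point, so keys can be compared for free. A candidate is most promising if its key is lexicographically least.

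Every admissible tuple of $S$ is a placement of some candidate, and its vector is at least the key of that candidate. Hence Algorithm~\ref{alg:main} is correct whenever it returns.

Suppose the least key is $(z_1,\dots,z_{j-1},a^+)$. Every admissible tuple of $S$ either is worse than this key within the first $j-1$ entries, or agrees with it there and has $j$-th entry larger than $a$. So all admissible placements with $z_j$ close enough to $a$ beat every admissible tuple of $S$. The candidate is therefore improving, and Lemma~\ref{lem:pay} applies.

Each call of \Pay{} splits a node, and there are $n^{O(dk)}$ candidates and order types to examine between calls. This gives the time bound.
\end{proof}

\begin{corollary}\label{cor:comp}
In every fixed dimension, each of the following problems can be solved in polynomial time with $O(\OPT(S))$ comparisons:
\begin{enumerate}
\item listing the first $\ell$ layers of maxima, each sorted by the first coordinate, for any $\ell$;
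\item finding the lexicographically first occurrence of a fixed coordinate-order pattern;
\item reporting the participating points, or the pairs of different colors that see each other.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), repeatedly ask for the unreported point of largest first coordinate that is not dominated by a reported point of the current layer. Any unreported point dominating the answer would be admissible and better, so the answer lies in the current layer. Start a new layer when the answer is ``none''. Problem (2) is a single query.

For (3), call a pair $(q,p)$ admissible if the colors differ, $x_1(p)<x_1(q)$, and its closed box contains no pair returned earlier. Order pairs by increasing $x_1(q)$, then by decreasing $x_1(p)$. If a third point $z$ lies in the box of an admissible pair, then $(z,p)$ or $(q,z)$ is admissible and better. So the two points of each answer see each other. Conversely, a pair of different colors that see each other stays admissible until it is returned. Repeating the query therefore lists exactly these pairs, and the kernel is the set of participating points.

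In each case the program is faithful. Apply Theorem~\ref{thm:comp} and Lemma~\ref{lem:h}, noting for (3) that the pairs determine the points.
\end{proof}

\subsection{Semialgebraic programs}

We now work in the algebraic model and count running time. We use two standard facts about $N$ polynomials of bounded degree in a bounded number of variables.
\begin{itemize}
\item Quantifiers can be eliminated from a formula in these polynomials in time polynomial in its size, and the result uses polynomials of bounded degree~\cite{BPR}.
\item In $N^{O(1)}$ time, one can build a decomposition of space on whose pieces all $N$ signs are constant, with point location in $O(\log N)$ time~\cite{CEGS}.
\end{itemize}

\begin{theorem}\label{thm:unary}
Consider a problem with a faithful semialgebraic program that makes $q$ queries. Suppose a data structure answers these queries on a set of at most $n$ points in time $t(n)$. Suppose it supports insertions, and deletions if the program makes any, in $O(\log n)$ amortized time. Then the problem can be solved in time
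\[ O\big(\OPT(S)+q\,(t(n)+\log n)\big), \]
plus the time of the program itself.
\end{theorem}
\begin{proof}
Keep the pinned points that have not been deleted in the data structure. At a query, use it to find the best admissible pinned point $z$. Whenever a split pins new points, update $z$ by scanning them.

For cells that are candidates, write $u\preceq v$ if every admissible position in $\reg(v)$ is matched or beaten by an admissible position in $\reg(u)$. This is a total preorder. Let $u$ be a minimal cell. It is most promising if its region contains an admissible position strictly better than $z$, or if $z$ does not exist. Otherwise $z$ is most promising.

Suppose the true answer $p$ lies in a cell. Since $p$ is not a local minimum, the region of that cell contains an admissible position better than $p$. Then so does $\reg(u)$. Thus $u$ is chosen and is improving. If instead the true answer is $z$ or ``none'', then $u$ is improving whenever it is chosen. So Algorithm~\ref{alg:main} is correct, and Lemma~\ref{lem:pay} gives $X=O(\OPT(S)+q\log n)$, because $h\le q$.

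It remains to choose between $u$ and $z$ quickly. There are $O(n^\delta\log n)$ cells, each described by $O(\log n)$ polynomial inequalities. For each query type, the choice is a first-order condition on $(\lambda,z)$. After eliminating quantifiers for each cell and each pair of cells, it is determined by the signs of $n^{O(\delta)}$ polynomials of bounded degree. We build a point location structure for them and store the choice with each piece. This takes $n^{O(\delta)}$ time, and we repeat it after every split. The constants in these exponents do not depend on $\delta$, so the total is $O(n)$ when $\delta$ is small enough. Each choice then takes $O(\log n)$ time, and there is one choice for each query and one for each split.
\end{proof}

When no specialized data structure is available, the following lemma supplies one.

\begin{lemma}\label{lem:scan}
For every $\Delta'$ there is $\gamma>0$ such that any $m$ points can be preprocessed in $O(m\log m)$ time for the following task. We are given a total preorder such that, for each point $z$, the set of points strictly better than $z$ is a Boolean combination of $s$ polynomial inequalities of degree at most $\Delta'$, computable and testable in $s^{O(1)}$ time. Then a best point can be found in $s^{O(1)}m^{1-\gamma}$ time.
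\end{lemma}
\begin{proof}
Lift the points to $\R^{D'}$ by the monomials of degree at most $\Delta'$, and apply the partition theorem with $r=\sqrt m$. Given the preorder, take one representative of each class and let $z$ be the best of them. The set of points better than $z$ is defined by $s$ hyperplanes. Consider a class whose simplex is disjoint from, or contained in, each of these hyperplanes. All $s$ signs are constant on it. Its representative does not beat $z$, so none of its points does. The remaining classes hold $O(s\,m\,r^{-1/D'})$ points, which we scan.
\end{proof}

\begin{corollary}\label{cor:unary}
For every $b$ and $\Delta$, there are algorithms with the following running times.
\begin{enumerate}
\item For any $\ell$, the first $\ell$ convex layers in the plane, each listed counterclockwise from its leftmost point, are found in $O(\OPT(S))$ time.
\item For $d\ge4$ and fixed $\varepsilon>0$, the convex hull in $\R^d$ is found in $O(\OPT(S))$ time whenever it has at most $n^{1/\lfloor d/2\rfloor-\varepsilon}$ facets.
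\item For each faithful semialgebraic program without deletions there is $\gamma>0$ such that its queries are answered in $O(\OPT(S))$ total time whenever $q\le n^\gamma$.
\item For each $d$ there is $\gamma>0$ such that the points defining the Euclidean nearest-neighbour decision boundary in $\R^d$ are found in $O(\OPT(S))$ time whenever there are at most $n^\gamma$ of them.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Find the leftmost point, wrap the hull, delete its vertices, and repeat. This is a faithful program with $O(h)$ queries. The dynamic planar hull of Brodal and Jacob~\cite{BJ} has $O(\log n)$ amortized update time and answers extreme-point and tangent queries in $O(\log n)$ time. Apply Theorem~\ref{thm:unary} and Lemma~\ref{lem:h}.

(2) Gift wrapping is faithful and makes $O(1)$ queries per facet. By duality these are ray shooting queries in a polytope. They take $n^{1-1/\lfloor d/2\rfloor}\log^{O(1)}n$ time after $O(n\log n)$ preprocessing~\cite{MS,Chan}. To support insertions, keep blocks of sizes $1,B,B^2,\dots$ with $B=\lceil n^{\varepsilon/2}\rceil$, and merge any $B$ blocks of equal size~\cite{BS}. Each point is rebuilt $O(1)$ times and a query visits $O(B)$ blocks. Hence $q\,t(n)=O(n)$.

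(3) Preprocess each leaf by Lemma~\ref{lem:scan} when it is created. There are $O(n^\delta\log n)$ leaves, so for small $\delta$ we get $t(n)=O(n^{1-\gamma})$ with some $\gamma>0$.

(4) We use the following theorem of Flores-Velazco~\cite{FV}, which builds on work of Eppstein~\cite{Epp}. Start from any seed. For the seed and for each point $p$ found, invert the points of the other colors about $p$, add $p$ itself, and take the extreme points other than $p$. The points found are exactly those that define the decision boundary.

We compute each of these hulls by gift wrapping. In each query we admit only the positions that the moving hyperplane meets before it meets $p$, unless it already contains $p$. Then every answer is an extreme point. The queries are semialgebraic, the program is faithful, and it makes $(h+1)^{O(d)}$ queries. Apply~(3).
\end{proof}

For comparison, the output-sensitive bound for~(1) is $O(n\log h)$~\cite{Nie}. Up to $\varepsilon$, the range in~(2) is the one in which the method of~\cite{Chan} attains its optimal output-sensitive bound.

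\subsection{Optimizing over pairs}

Let $f$ be a continuous semialgebraic function of constant complexity on $\R^d\times\R^d$. The \emph{pair problem} for $f$ asks for the pair of input points, with permitted colors, that minimizes $f$. On valid inputs we require that this pair is unique, up to symmetry if $f$ is symmetric. We also require that either of its points can be moved alone, by an arbitrarily small amount, so as to decrease $f$.

\begin{theorem}\label{thm:pairs}
Suppose the pair problem for $f$ can be solved in time $T(n)$, where $T(n)/n$ is nondecreasing. Then it can be solved in time
\[ O\big(\OPT(S)+T(O(\OPT(S)/\log n))\big). \]
In particular, if $T(n)=O(n\log n)$, the problem has an instance-optimal algorithm.
\end{theorem}
\begin{proof}
The problem is a faithful program with one query of arity two. We cannot afford to find the best pinned pair after every split, so we do it only occasionally.

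Consider the candidates that contain a cell, with the preorder $\preceq$ of Theorem~\ref{thm:unary} applied to their placements. Repeatedly call \Pay{} on a minimal one. Perform a \emph{check} at the start, whenever $n+X$ has doubled since the previous check, and when no such candidate remains. A check runs the given algorithm on the pinned points. It returns the resulting pair if no candidate containing a cell has a strictly better placement.

If the optimal pair is not pinned, its own candidate has a strictly better placement. Then the minimal candidate is improving, and a check does not return. So any pair returned is correct.

Suppose that at some moment the minimal candidate is not improving. Then the optimal pair is pinned and no placement beats it. Splits preserve this, since a placement of a new candidate is a placement of an old one. So the next check returns. Up to that moment, Lemma~\ref{lem:pay} gives $X=O(\OPT(S))$. Afterwards $n+X$ at most doubles, apart from a last call that adds at most $n$. Hence $X=O(\OPT(S))$ throughout.

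By Lemma~\ref{lem:tree}, a check runs on $O((n+X)/\log n)$ points. As $n+X$ doubles between checks, apart from the last one, their total time is $O(T(O(\OPT(S)/\log n)))$.

It remains to find the minimal candidates. There are $n^{O(\delta)}$ pairs of cells. For candidates with one pinned point, it suffices to know the best point of each leaf for each cell and each position in the pair. By quantifier elimination, the relevant preorder on the points of a leaf satisfies Lemma~\ref{lem:scan} with $s=\log^{O(1)}n$ and a degree $\Delta'$ independent of $\delta$. All these best points are therefore found in $n^{1-\gamma+O(\delta)}$ time. The $n^{O(\delta)}$ remaining candidates can be compared in polylogarithmic time each, at each of the $n^{O(\delta)}$ steps. For small $\delta$ the total is $O(n)$.
\end{proof}

The diameter in $\R^3$ can be found in $O(n\log n)$ time~\cite{Ram}. So can the red-blue closest pair in the plane, by point location in a Voronoi diagram. This gives the following.

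\begin{corollary}
For every $b$ and $\Delta$, there are instance-optimal algorithms for the diameter in two and three dimensions, and for the planar red-blue closest pair in the $L_2$ and $L_\infty$ metrics.
\end{corollary}

\section{Instance optimality is impossible without faithfulness}\label{sec:limits}

An impossibility result is proved in~\cite{CDI} using linear tests and degenerate inputs. The obstacles below arise already for comparisons on non-degenerate planar inputs. Call two points an \emph{increasing pair} if one dominates the other. By Corollary~\ref{cor:comp}, the first increasing pair can be found with an instance-optimal number of comparisons. Merely deciding whether one exists behaves differently.

\begin{proposition}
\begin{enumerate}
\item Every deterministic comparison algorithm that decides whether there is an increasing pair makes $\Omega(n\log n)$ comparisons on some input with $\OPT(S)=O(n)$.
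\item For every even $k\le\log n$, some problem with a faithful comparison program of arity $k$ has the following property. Every deterministic comparison algorithm makes $\Omega(k\,\OPT(S))$ comparisons on some input with $h=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following adversary on $m$ points. It pretends that they form a decreasing chain in an unknown order, and answers each comparison so as to keep at least half of the consistent orders. After fewer than $\log m!$ comparisons, at least two orders remain. So in any consistent order some two consecutive points have not been compared. Exchanging their second coordinates creates an increasing pair and contradicts no answer. The adversary can thus still commit either to a chain or to a chain with one such exchange.

(1) Run the adversary on all $n$ points for as long as both choices remain, and then commit to an exchange. The algorithm makes $\Omega(n\log n)$ comparisons. A competitor that knows the ranks of the exchanged points selects them with $O(n)$ comparisons and verifies the pair. It sorts if the verification fails.

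(2) Use $k/2$ colors, and ask for the first tuple consisting of an increasing pair of each color. Give each color $m=\Theta(n/k)$ points, with the classes separated along both axes, and run one adversary for each class. When a class is about to receive its $\lceil\log m!\rceil$-th comparison, commit it to an exchange. The exception is the last uncommitted class, which is committed to a chain.

While some class is uncommitted, the answer may still be a tuple or ``none''. So the algorithm makes $\Omega(km\log m)=\Omega(n\log n)$ comparisons. The final answer is ``none'', and a competitor can verify this by sorting only the last class. Hence $\OPT(S)=O(n+m\log m)=O((n/k)\log n)$.
\end{proof}

The problem in~(1) is solved by one query whose answer is not reported, so faithfulness cannot be dropped from Theorem~\ref{thm:comp}. It also has a faithful program: find an increasing pair and, if there is one, go on to select every point. The kernel is then everything or nothing, according to the output. Hence the term $h\log n$ cannot be dropped either. By~(2), the factor $k$ in front of $\OPT(S)$ is optimal.

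\end{document}
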